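# Gaussian Multiple-Access Channel with Finite-Capacity Feedback Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user Gaussian multiple-access channel (MAC) in which the receiver reaches each transmitter through a separate feedback link. A link may be noisy, intermittent, rate-limited, perfect or absent, and the receiver may code over it. We determine the entire capacity region to within a universal power factor, and to within 7.2 bits summed over all users, for every $K$, all powers and all links. The characterization is explicit and depends on the links only through their capacities. The gap vanishes as the rates and link capacities grow, even if the feedback is much slower than the data. The coding scheme runs a linear feedback code over superposed layers and returns quantized corrections to the transmitters. Its correlations come from the convexity of Horn's eigenvalue region. The outer bound combines a transport inequality with a dependence-balance argument.

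## I. Introduction

Feedback enlarges the capacity region of a multiple-access channel because it lets independent transmitters correlate their signals [1], [2]. On the Gaussian MAC, correlated signals add coherently, and the resulting power gain is unbounded in the number of users [3]. That conclusion assumes that every transmitter sees the channel output exactly. How much of the gain survives when the feedback links have finite capacity?

Even for perfect feedback, the capacity region is known only for two users, by the work of Ozarow [4]. For more users, Thomas [5] showed that feedback at most doubles the sum capacity. For equal powers, the linear code of Kramer [6] has the best sum rate among linear codes [7], and Sula, Gastpar and Kramer [8] proved that it has the best sum rate among all codes. Work on imperfect feedback has concentrated on two users. It covers rate-limited feedback [9], noisy and one-sided feedback [10], [11], and intermittent feedback [12]. The dependence-balance bound of Hekstra and Willems [13] has been extended to many users in [14], [15]. To our knowledge, the published bounds do not determine the region to within a power factor independent of $K$.

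In this paper we give such a characterization for arbitrary powers and arbitrary link capacities. It shows that a user's ability to beamform is governed by the smaller of its data rate and its feedback capacity. We also show that a fixed amount of feedback is nearly as good as full cooperation. If every user has a rate of at least 4 bits, then 6 bits of feedback per user suffice to come within 0.84 dB of the full-beamforming bound, whatever the number of users and the SNR.

Our scheme refines the receiver's estimate linearly, as in [16], [4], [6], and uses an outer random code, as in [10]. It has three further features. First, it splits the channel into superposed layers and sends a different linear combination of the estimation errors on each. Second, it chooses the correlations through the solution of Horn's problem [17]. This lets the users average the *amplitudes* required by different decoding orders, whereas time sharing averages the *powers*. Third, the transmitters never decode one another. They only apply corrections that the receiver quantizes and forwards.

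For the outer bound, we map the channel output to a Gaussian variable and bound each input's correlation with it twice: by the user's rate, and by the dependence that the links can create.

Section II gives the model and Section III the results. Section IV illustrates the scheme on an example. Sections V and VI prove the inner and outer bounds, and Section VII lists what remains open. The appendices prove three lemmas and compare the bounds.

## II. System Model

Transmitter $k\in[K]=\{1,\dots,K\}$ has a message $W_k$, uniform on a set of size $\lceil e^{NR_k}\rceil$. The messages are independent. At time $t\in[N]$ the receiver observes

$$Y_t=\sum_{k=1}^K X_{k,t}+Z_t,$$

where the $Z_t$ are i.i.d. $\mathcal N(0,1)$. Channel gains are absorbed into the power constraints $\frac1N\sum_t\mathbb E X_{k,t}^2\le P_k$.

After observing $Y_t$, the receiver puts a symbol $E_{k,t}$, a function of $Y^t$, into link $k$. The link delivers $\widetilde Y_{k,t}$ to transmitter $k$. The input $X_{k,t}$ is a function of $(W_k,\widetilde Y_k^{t-1})$.

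The links are memoryless, and their noises are independent of one another, of the messages and of $Z^N$. Link $k$ has Shannon capacity $C_k\in[0,\infty]$. We use only two standard facts about it: every rate below $C_k$ is achievable over it, and

$$\sum_{t=1}^N I(E_{k,t};\widetilde Y_{k,t})\le NC_k. \tag{1}$$

The model includes bit pipes, erasure links and Gaussian links. It also includes perfect feedback to any subset of the users.

The receiver estimates all messages from $Y^N$. The capacity region $\mathcal C(\mathbf P)$ is the closure of the set of rate tuples $\mathbf R$ for which the average error probability can be made to vanish. The links are fixed and omitted from this notation.

Rates are in nats unless stated otherwise. For a vector $x$ and a set $S$ we write $x(S)=\sum_{k\in S}x_k$. The Frobenius norm is $\|\cdot\|_F$, and $\preceq$ is the positive semidefinite order.

## III. Main Results

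### A. Arbitrary Links

Define

$$\beta_k=\min\{1,\,2R_k,\,3C_k\}.$$

Let $\bar{\mathcal C}(\mathbf P)$ be the set of $\mathbf R\ge0$ such that, for every $S\subseteq[K]$,

$$R(S)\le\frac12\ln\Bigg(1+\sum_{k\in S}P_k+\Big(\sum_{k\in S}\sqrt{\beta_kP_k}\Big)^2\Bigg). \tag{2}$$

**Theorem 3.1.** *For every $K$, all powers and all feedback links,*

$$\bar{\mathcal C}(\mathbf P/48)\subseteq\mathcal C(\mathbf P)\subseteq\bar{\mathcal C}(3\mathbf P).$$

*Proof.* Section V gives an inner bound and Section VI an outer bound. Appendix C compares both with (2). ∎

**Corollary 3.1.** *For every $\mathbf R$ in the outer region $\bar{\mathcal C}(3\mathbf P)$ there is $\mathbf R'\in\mathcal C(\mathbf P)$ with $\mathbf R'\le\mathbf R$ and*

$$\sum_{k=1}^K(R_k-R_k')\le\ln144\ \text{nats}<7.2\ \text{bits}.$$

*Proof.* See Appendix D. ∎

**Remark 3.1.** The gap in Corollary 3.1 is a total over all users. The constants 48 and 3 have not been optimized. The next two theorems give much smaller factors under conditions on the links.

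### B. Sharper Bounds

**Theorem 3.2 (Feedback faster than the data).** *For any links, every $\mathbf R\in\mathcal C(\mathbf P)$ satisfies*

$$2\sinh R(S)\le\sum_{k\in S}\sqrt{P_k(1-e^{-2R_k})}\quad\text{for all }S\subseteq[K]. \tag{3}$$

*Conversely, if $\mathbf R$ satisfies (3) and $C_k>R_k$ for all $k$, then $\mathbf R\in\mathcal C(\mathbf P')$ with*

$$P_k'=\frac{(1+e^{-R_k})^2}{1-R_k/C_k}\,P_k.$$

In particular, the factor is at most 8 if each $C_k\ge2R_k$, and at most 4 with perfect feedback.

**Theorem 3.3 (A fixed amount of feedback).** *For any links, every $\mathbf R\in\mathcal C(\mathbf P)$ satisfies*

$$R(S)\le\ln\Big(1+\sum_{k\in S}\sqrt{P_k}\Big)\quad\text{for all }S\subseteq[K]. \tag{4}$$

*Conversely, let $r_0>0$. If $\mathbf R$ satisfies (4), and $R_k\ge r_0$ and $C_k\ge\frac32r_0$ for all $k$, then*

$$\mathbf R\in\mathcal C\Big(\Big(1+\frac{3e^{-r_0}}{(1-e^{-r_0})^2}\Big)\mathbf P\Big).$$

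Both theorems are proved in Appendix C.

### C. Discussion of Results

*1) The size of the gain.* Take equal powers $P$, equal link capacities $C$, and equal rates with sum $R$. For $S=[K]$, condition (2) reads

$$e^{2R}-1\le KP\,\big(1+\min\{K,\,2R,\,3KC\}\big).$$

The three terms in the minimum reflect the number of transmitters, the total data rate and the total feedback capacity. Any one of them can be the bottleneck. So neither the region without feedback nor the region with perfect feedback approximates $\mathcal C(\mathbf P)$ uniformly.

*2) Saturation.* The region (2) stops growing with $C_k$ once $C_k\ge\frac13\min\{1,2R_k\}$. All further feedback is worth only a universal constant factor in power.

*3) Vanishing gap.* In Theorem 3.3 the rates may exceed the link capacities by any amount, and the factor still tends to one as $r_0\to\infty$, uniformly in $K$. For $r_0=4$ bits it equals $1+48/225$, which is 0.84 dB.

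## IV. Motivation of the Coding Scheme

Consider two users, each with rate $\delta=\ln10$. Successive cancellation uses a lower layer of power $w_1^2=99$ and an upper layer of power $w_2^2=9900$. If the users take turns on the two layers, each spends $(w_1^2+w_2^2)/2=4999.5$. This is the least equal power without feedback.

Suppose instead that the users hold the correlated estimation errors

$$\theta_1=\sqrt{w_1/2}\,G_1+\sqrt{w_2/2}\,G_2,\qquad \theta_2=-\sqrt{w_1/2}\,G_1+\sqrt{w_2/2}\,G_2,$$

where $G_1,G_2$ are independent standard Gaussians. User $k$ sends $\sqrt{w_2/2}\,\theta_k$ on the upper layer and $(-1)^{k-1}\sqrt{w_1/2}\,\theta_k$ on the lower one. The layers then carry $w_2G_2$ and $w_1G_1$, with the same received powers as before. Each user, however, spends only

$$\Big(\frac{w_1+w_2}{2}\Big)^2=2994.75.$$

Both layers have SNR $e^{2\delta}-1$, so the receiver reduces its error on each $G_i$ by the same factor $e^{-\delta}$. After rescaling by $e^\delta$, the errors have their original covariance and the step can be repeated. If the corrections are quantized to 6 bits, Lemma 5.1 below shows that the power rises by less than 2.5%. The scheme is not exactly optimal: with perfect feedback, Ozarow's code needs about 2525.

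Three difficulties remain.

1. The lower layer can be read only after the upper one is removed. We therefore superpose layers from different message batches and finish the upper batch first.
2. With many users we need a general way to choose the correlations. Horn's problem supplies it.
3. A slow link cannot support refinement at the full data rate. We refine only part of each message and send the rest without feedback.

## V. Achievability Proof

### A. Overview of the Achievable Strategy

Choose levels $0=u_0<u_1<\dots<u_n$. Layer $i$ has *thickness* $u_i-u_{i-1}$ and amplitude

$$w_i=\sqrt{e^{2u_i}-e^{2u_{i-1}}},\qquad\text{so that}\qquad 1+\sum_{j<i}w_j^2=e^{2u_{i-1}}. \tag{5}$$

This is the layering used in rate splitting [18]. The layers in a set $\mathcal I\subseteq[n]$ are *feedback layers*, and all have the same thickness $\delta$. The others are *open layers*, and user $k$ owns a set $\mathcal O_k$ of them. Let $\Lambda=\operatorname{diag}(w_i:i\in\mathcal I)$.

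We may assume that each $C_k$ is finite. A link of infinite capacity can be used at a large finite rate. A power excess of $1+\epsilon$ can then be removed by staying silent for a small fraction of the time.

**Lemma 5.1.** *Let $\Lambda=\sum_kA_k$, where $A_k\succeq0$ has rank at most $n_k$ and $\sum_kn_k=|\mathcal I|$. For each $k$ with $n_k>0$, assume $n_k\delta<C_k$ and define*

$$d_k=e^{-2C_k/n_k},\qquad 1+\gamma_k=\frac{1-d_k}{1-d_ke^{2\delta}}.$$

*Put $\gamma_k=0$ if $n_k=0$. Then $\mathbf R\in\mathcal C(\mathbf P)$ for*

$$R_k=n_k\delta+\sum_{i\in\mathcal O_k}(u_i-u_{i-1}),\qquad P_k=(1+\gamma_k)\|A_k\|_F^2+\sum_{i\in\mathcal O_k}w_i^2.$$

Subsections B–E prove this lemma. Users with $n_k=0$ skip all steps that concern feedback layers.

Write $A_k=F_kF_k^T$, where $F_k$ has $n_k$ columns. The square matrix $F=[F_1\cdots F_K]$ satisfies $FF^T=\Lambda$, so it is invertible. Put $\Sigma_k=F_k^TF_k\succ0$, $a=e^{-\delta}$ and $\bar a=\sqrt{1-a^2}$. The definition of $\gamma_k$ is equivalent to

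$$e^{2\delta}d_k(\gamma_k+\bar a^2)=\gamma_k. \tag{6}$$

### B. Codebook Generation

The messages are divided into $B$ independent batches. Each batch is sent in $L\ge2$ rounds and uses every layer once per round. We run $m$ copies of the scheme in parallel and code across the copies. A *slot* consists of $m$ channel uses, one for each copy.

For each batch, generate the following independently.

- For each user, a codebook of $\lceil e^{m(n_k\delta L-c_0)}\rceil$ words of length $m$, with i.i.d. symbols $\Theta_k\sim\mathcal N(0,\sigma^2I_{n_k})$. Here $\sigma^2=\min_{i\in\mathcal I}w_i$, and $c_0$ is a constant fixed below.
- For each round and open layer $i$, a codebook of rate $(1-1/L)(u_i-u_{i-1})$, with i.i.d. symbols $G_i\sim\mathcal N(0,1)$.
- For each round, layer and copy, a uniform sign $\varepsilon_i\in\{\pm1\}$, known to all terminals.

The submessages of the batch select one word from each codebook. From now on we describe a single copy.

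### C. Encoding

*Schedule.* Time is divided into $B+2^L-2$ frames of $L+n-1$ slots. Round $\ell$ of batch $b$ takes place in frame

$$f(b,\ell)=b+2^L-2^{L-\ell+1},$$

and its layer $i$ is sent in slot $\ell-i+n$ of that frame. This is a diagonal arrangement in the spirit of [19]. Within a slot, a higher layer belongs to a later round and hence to a batch with a smaller index.

*Signals.* For each batch, transmitter $k$ keeps a state $\psi_k\in\mathbb R^{n_k}$, initially $\Theta_k$. In each round it sends $\varepsilon_i(F_k\psi_k)_i$ on every layer $i\in\mathcal I$, and $\varepsilon_iw_iG_i$ on every layer $i\in\mathcal O_k$. Its channel input is the sum of its signals in the slot. Between rounds it receives a correction $q_k$ and updates

$$\psi_k\leftarrow e^\delta(\psi_k-q_k). \tag{7}$$

A transmitter that is about to exceed its total energy $NP_k$ falls silent. So the power constraints always hold.

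### D. Decoding

For each batch, the receiver keeps offsets $\omega_k\in\mathbb R^{n_k}$, initially zero. Define

$$\theta_k=\psi_k-\omega_k,\qquad G_{\mathcal I}=(G_i)_{i\in\mathcal I}=F^{-T}\theta,$$

where $\theta$ stacks the $\theta_k$. Then $\sum_kF_k\psi_k=\Lambda G_{\mathcal I}+F\omega$. The receiver subtracts the known terms due to $F\omega$, for every batch. After that, every occupied layer $i$ contributes $\varepsilon_iw_iG_i$ to its slot.

To read layer $i$, the receiver waits until the batches above it are decoded, subtracts them, and multiplies by $\varepsilon_i$. It obtains

$$y_i=w_iG_i+\varepsilon_iD_i, \tag{8}$$

where $D_i$ is the channel noise plus the contributions of the occupied lower layers of that slot.

*Feedback.* From the outputs (8) of one round, the receiver computes

$$\widehat G=\bar a^2\Lambda^{-1}y_{\mathcal I},\qquad s_k=\omega_k+F_k^T\widehat G.$$

Except in the last round, it quantizes $s_k$ according to the test channel

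$$q_k=(1-d_k)s_k+\nu_k,\qquad\nu_k\sim\mathcal N\big(0,\;d_k(1-d_k)(\gamma_k+\bar a^2)\Sigma_k\big), \tag{9}$$

with $\nu_k$ independent. It sends $q_k$ to transmitter $k$ and updates $\omega_k\leftarrow e^\delta(s_k-q_k)$. Together with (7), this gives

$$\theta\leftarrow e^\delta(\theta-F^T\widehat G),\qquad\text{that is,}\qquad G_{\mathcal I}\leftarrow e^\delta(G_{\mathcal I}-\widehat G). \tag{10}$$

The quantization noise does not appear in (10). It costs power but causes no unknown interference.

To realize (9) we use the strong functional representation lemma [20]. It states that for a pair $(s,q)$ with finite mutual information $J$ bits, there is a seed independent of $s$ such that $q$ is a function of $s$ and the seed, and $H(q\mid\text{seed})\le J+\log_2(J+1)+4$ bits.

Apply this to long sub-blocks of the $m$ copies, with independent shared seeds, and use the law of large numbers over the sub-blocks. The receiver can then generate the $m$ copies of $q_k$ with exactly the law (9). It can describe them at any fixed rate above $I(s_k;q_k)$, with failure probability vanishing in $m$. We use the rate $(1+1/L)C_k$. The description for round $\ell$ of batch $b$ is sent over link $k$, with a channel code, during frame $f(b,\ell+1)-1$.

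*Decisions.* Each open-layer word is decoded from (8). After round $L$ the receiver forms

$$\widehat\Theta=\sum_{\ell=1}^Le^{-(\ell-1)\delta}F^T\widehat G^{(\ell)}$$

and decodes user $k$'s word from the $m$ copies of $\widehat\Theta_k$. It can then recompute all signals of the batch from (10).

*Causality.* Let batch $b$ be in round $\ell<L$ during frame $f$. A batch above it is in some round $\ell'>\ell$. Its last round is therefore in frame

$$f+2^{L-\ell'+1}-2\le f+2^{L-\ell}-2=f(b,\ell+1)-2.$$

Nothing lies above a batch in round $L$. By induction on $b$, each batch is decoded at the end of its last frame, and each correction is ready before the frame in which it is sent.

### E. Error Analysis

Consider the *ideal system*, in which all corrections arrive, all subtractions are correct and nobody falls silent. The actual system agrees with it until the first failure. So it suffices to bound the failure probabilities in the ideal system, where the $m$ copies are i.i.d.

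By (8), the variables of batch $b$ depend only on the channel noise and on the symbols, signs and quantization noises of batches $b'\ge b$. This gives the following.

**Sign property.** The signs used by batch $b$ in round $\ell$ are independent of the collection formed by the channel noise, all variables of batches $b'>b$, and the values of $G$, $\psi$ and $\omega$ with which batch $b$ enters round $\ell$.

In particular, contributions of different batches to one slot are orthogonal to each other and to the channel noise. Indeed, the product of any two such terms contains a sign that is independent of the other factors.

Write $\mathsf M(x)=\mathbb E[xx^T]$, stacking vectors when there are several arguments.

**Claim 5.1.** *In every round of every batch, and for every $k$ with $n_k>0$,*

$$\mathsf M(G_{\mathcal I},\omega_k)\preceq\operatorname{diag}(I,\gamma_k\Sigma_k),\qquad \mathsf M(s_k)\preceq(\gamma_k+\bar a^2)\Sigma_k. \tag{11}$$

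*Moreover, $\mathbb ED_i^2\le e^{2u_{i-1}}$ for every layer $i$. The bound $\mathsf M(G_{\mathcal I})\preceq I$ also holds after (10) is applied in round $L$.*

*Proof.* We use downward induction on $b$. The terms of $D_i$ come from batches with larger indices. They are orthogonal, and their symbols satisfy $\mathbb EG_j^2\le1$. So the bound on $D_i$ follows from (5).

Now use induction on the round. Initially $\omega_k=0$ and $\mathsf M(G_{\mathcal I})=\sigma^2\Lambda^{-1}\preceq I$. For the step, put $\xi_i=e^{-u_{i-1}}\varepsilon_iD_i$ for $i\in\mathcal I$. The sign property gives

$$\mathsf M(G_{\mathcal I},\xi,\omega_k)\preceq\operatorname{diag}(I,I,\gamma_k\Sigma_k).$$

Since $w_i=e^{u_{i-1}}\bar a/a$ on $\mathcal I$, equations (8) and (10) give $\widehat G=\bar aH$ and the updated vector $G'$, where

$$H=\bar aG_{\mathcal I}+a\xi,\qquad G'=aG_{\mathcal I}-\bar a\xi.$$

The map $(G_{\mathcal I},\xi)\mapsto(G',H)$ is orthogonal. Hence $\mathsf M(G',H,\omega_k)\preceq\operatorname{diag}(I,I,\gamma_k\Sigma_k)$. As $s_k=\omega_k+\bar aF_k^TH$,

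$$\mathsf M(G',s_k)\preceq\operatorname{diag}\big(I,(\gamma_k+\bar a^2)\Sigma_k\big).$$

The new offset is $\omega_k'=e^\delta(d_ks_k-\nu_k)$. By (9) and (6),

$$\mathsf M(G',\omega_k')\preceq\operatorname{diag}\big(I,\;e^{2\delta}d_k(\gamma_k+\bar a^2)\Sigma_k\big)=\operatorname{diag}(I,\gamma_k\Sigma_k).\qquad∎$$

Fix $B$ and $L$, and let $m\to\infty$. There are finitely many failure events, of four kinds.

*1) Feedback.* By (9) and (11),

$$I(s_k;q_k)\le\frac{n_k}2\ln\Big(1+\frac{1-d_k}{d_k}\Big)=C_k,$$

so the descriptions succeed with high probability. In one frame, link $k$ carries at most $L-1$ descriptions. They total at most $m(L-1/L)C_k$ nats, and the frame has at least $mL$ channel uses. The link is thus used below capacity.

*2) Open layers.* In (8), $G_i$ is Gaussian and independent of the noise term, whose power is at most $e^{2u_{i-1}}$. Gaussian noise is the worst case, so $I(G_i;y_i)\ge u_i-u_{i-1}$. The words not sent are independent of the ideal system, and the usual random coding argument applies.

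*3) Refined words.* By (10), the value of $\theta$ after round $L$ is $e^{L\delta}(\Theta-\widehat\Theta)$. Claim 5.1 gives $\mathbb E\|\Theta_k-\widehat\Theta_k\|^2\le e^{-2L\delta}\operatorname{tr}\Sigma_k$. Therefore

$$I(\Theta_k;\widehat\Theta_k)\ge n_k\delta L-\frac{n_k}2\ln\frac{\operatorname{tr}\Sigma_k}{n_k\sigma^2}.$$

Choose $c_0$ larger than the subtracted term for every $k$. This choice does not depend on $B$ or $L$, and random coding again applies.

*4) Energy.* Since $\psi_k=F_k^TG_{\mathcal I}+\omega_k$, (11) gives $\mathsf M(\psi_k)\preceq(1+\gamma_k)\Sigma_k$. Thus

$$\mathbb E\|F_k\psi_k\|^2\le(1+\gamma_k)\operatorname{tr}\Sigma_k^2=(1+\gamma_k)\|A_k\|_F^2.$$

Energies of different batches add, by the sign property. The mean energy per copy is therefore at most $BLP_k$. There are more than $BL$ slots, so by the law of large numbers the budget is exceeded with vanishing probability.

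Hence some choice of codebooks, signs and seeds has vanishing error probability. Letting $B\to\infty$ and then $L\to\infty$ gives the rates of Lemma 5.1. ∎

### F. Rate Region Evaluation

We need two lemmas, proved in Appendix A. The first is the standard contra-polymatroid property; see [21].

**Lemma 5.2.** *Let finitely many items have lengths $\ell_k>0$ and budgets $x_k$, and let $g$ be positive and increasing. Suppose that*

$$x(S)\ge\int_u^{u+\ell(S)}g\quad\text{for every set }S\text{ of items}.$$

*Then there is a random order such that, when the items are laid end to end starting at $u$, their intervals $J_k$ satisfy $x_k\ge\mathbb E\int_{J_k}g$.*

**Lemma 5.3 (Averaging of amplitudes).** *Let $\pi$ be a random variable with finitely many values. Suppose that $\Lambda=\sum_kA_k^\pi$ for every $\pi$, with $A_k^\pi\succeq0$ of rank at most $n_k$. Then $\Lambda=\sum_kA_k$ for some $A_k\succeq0$ of rank at most $n_k$ with*

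$$\|A_k\|_F\le\mathbb E\|A_k^\pi\|_F.$$

For rank one, Lemma 5.3 follows from the Schur–Horn theorem, which was used in [22] to design signature sequences without feedback.

Split each user into an *open part*, with rate $o_k$ and power $p_k$, and a *feedback part*, with rate $r_k<C_k$ and amplitude $v_k$. A part of rate zero is omitted and uses no power.

A *stack* is an ordered partition of all parts into groups, each containing parts of one type only. The *base* $u$ of a group is the total rate of the groups before it. The stack is *feasible* if every subset $S$ of every group satisfies

$$p(S)\ge e^{2u}(e^{2o(S)}-1)\quad\text{(open group)},\qquad v(S)\ge e^u(e^{r(S)}-1)\quad\text{(feedback group)}. \tag{12}$$

**Lemma 5.4 (Inner bound).** *If a feasible stack exists, then the rates $R_k=o_k+r_k$ lie in $\mathcal C(\mathbf P)$ for*

$$P_k=p_k+\kappa_kv_k^2\coth(r_k/2),\qquad\kappa_k=\frac1{1-r_k/C_k}. \tag{13}$$

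*If all feedback parts have the same rate $r_0$, one may instead take $\kappa_k=1/(1-e^{-2(C_k-r_0)})$.*

*Proof.* Apply Lemma 5.2 independently to each group, with $g(u)=2e^{2u}$ for open groups and $g(u)=e^u$ for feedback groups. Open part $k$ gets a random interval with $\mathbb E\int_J2e^{2u}du\le p_k$. Any interval $J$ of length $r$ satisfies

$$\Big(\int_J2e^{2u}du\Big)^{1/2}=\sqrt{\coth(r/2)}\int_Je^udu.$$

So feedback part $k$ gets a random interval with

$$\mathbb E\Big(\int_J2e^{2u}du\Big)^{1/2}\le v_k\sqrt{\coth(r_k/2)}. \tag{14}$$

Replace each $r_k$ by $n_k\delta$, where $n_k=\lfloor r_k/\delta\rfloor$, and keep the orders. Intervals only shrink or move down, so both bounds persist. Make each open interval one layer, and cut each feedback interval into layers of thickness $\delta$. The matrix $\Lambda$ does not depend on the orders.

For each choice $\pi$ of orders, let $A_k^\pi$ be the diagonal part of $\Lambda$ on the layers of feedback part $k$. Its squared norm is $\int_J2e^{2u}du$. Lemma 5.3 and (14) give a single decomposition with $\|A_k\|_F^2\le v_k^2\coth(r_k/2)$.

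Apply Lemma 5.1 for each ordering of the open groups, and time-share among these codes. By convexity of $e^x-1$,

$$1+\gamma_k=\Big(1-\frac{e^{2\delta}-1}{e^{2C_k/n_k}-1}\Big)^{-1}\le\frac1{1-n_k\delta/C_k}\le\frac1{1-r_k/C_k}.$$

Letting $\delta\to0$ proves (13). For the last statement, take $\delta=r_0$ and $n_k=1$, and use $1+\gamma_k\le1/(1-d_ke^{2\delta})$. ∎

## VI. Converse Proof

The outer bound rests on the following inequality, proved in Appendix B. Here $\Phi$ is the standard Gaussian distribution function.

**Lemma 6.1.** *Let $\mathbb EU^2<\infty$, and let $Z\sim\mathcal N(0,1)$ be independent of $U$. Let $\Gamma=\Phi^{-1}(\Psi(U+Z))$, where $\Psi$ is the distribution function of $U+Z$. Then*

$$\mathbb E[U\Gamma]\ge2\sinh I(U;U+Z).$$

Relating entropy to correlation through a transport map is a technique of [23], [24]. Bai, Wu and Özgür [24] also combine it with a mutual information constraint. Lemma 6.1 accounts in addition for the correlation due to $Z$.

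**Lemma 6.2 (Outer bound).** *If $\mathbf R\in\mathcal C(\mathbf P)$, then for every $S\subseteq[K]$ there are $\rho_k\ge0$, $k\in S$, such that*

$$2\sinh R(S)\le\sum_{k\in S}\rho_k\sqrt{P_k}, \tag{15}$$

$$\rho_k^2\le1-e^{-2R_k}, \tag{16}$$

$$\sum_{k\in S}(\rho_k^2-3C_k)^+\le\tfrac32\ln3. \tag{17}$$

We prove these inequalities for a code of length $N$, up to terms that vanish along a reliable sequence of codes. Since $\rho_k\in[0,1]$, the lemma follows by taking convergent subsequences.

### A. The Bound (15)

Give the receiver the messages outside $S$ and all past link outputs. Set

$$T_t=(W_{S^c},Y^{t-1},\widetilde Y_1^{t-1},\dots,\widetilde Y_K^{t-1}),\qquad U_t=\sum_{k\in S}X_{k,t}.$$

Define $\Gamma_t$ from $U_t+Z_t$ as in Lemma 6.1, using the conditional distribution function given $T_t$. Then $\Gamma_t$ is standard Gaussian and independent of $T_t$. Given $T_t$, it is a one-to-one function of $Y_t$. It is also a function of $T_{t+1}$, so the $\Gamma_t$ are i.i.d.

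Given $(T_t,Y_t)$, the link outputs at time $t$ are independent of the messages. Fano's inequality and the chain rule therefore give

$$N(R(S)-\epsilon_N)\le\sum_tI(W_S;Y_t\mid T_t)=\sum_tI(U_t;U_t+Z_t\mid T_t).$$

Define $\rho_{k,t}=\mathbb E[X_{k,t}\Gamma_t]/(\mathbb EX_{k,t}^2)^{1/2}$, with $0/0=0$, and $\rho_k^2=\frac1N\sum_t\rho_{k,t}^2$. Then

$$2\sinh(R(S)-\epsilon_N)\overset{(a)}\le\frac1N\sum_t\mathbb E[U_t\Gamma_t]\overset{(b)}\le\sum_{k\in S}\rho_k\sqrt{P_k}.$$

Step (a) is Lemma 6.1, applied conditionally on $T_t$, followed by Jensen's inequality. Step (b) is the Cauchy–Schwarz inequality with the power constraints.

### B. The Bound (16)

Estimating $\Gamma_t$ linearly from $X_{k,t}$ gives

$$-\tfrac12\ln(1-\rho_{k,t}^2)\le I(X_{k,t};\Gamma_t)\le I(W_k,T_t;\Gamma_t)=I(W_k;Y_t\mid T_t).$$

The equality uses the independence of $\Gamma_t$ and $T_t$. The right sides sum over $t$ to at most $H(W_k)\le NR_k+\ln2$. Convexity of $-\ln(1-x)$ gives (16).

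### C. The Bound (17)

Let $\Gamma_t'=\Gamma_t+\zeta_t$, where the $\zeta_t\sim\mathcal N(0,\frac12)$ are i.i.d. and independent of everything else. Let $V_k^t=(W_k,\widetilde Y_k^t)$ be the knowledge of transmitter $k$. Since the $\Gamma_t'$ are i.i.d. Gaussian,

$$I(V_k^{t-1};\Gamma_t'\mid\Gamma'^{\,t-1})\ge I(X_{k,t};\Gamma_t')\ge-\tfrac12\ln\big(1-\tfrac23\rho_{k,t}^2\big)\ge\tfrac13\rho_{k,t}^2. \tag{18}$$

Fix $A\subseteq S$ with $C(A)<\infty$. We also have

$$I(V_A^{t-1};\Gamma_t'\mid\Gamma'^{\,t-1})\le h(\Gamma_t')-h(\zeta_t)=\tfrac12\ln3. \tag{19}$$

We now use dependence balance [13], [14], with $\Gamma'$ as an auxiliary receiver (compare [15]). Let $\Delta_t$ be the conditional total correlation of $(V_k^t)_{k\in A}$ given $\Gamma'^{\,t}$. This is the conditional relative entropy between their joint law and the product of their marginals. Thus $\Delta_0=0$ and $\Delta_N\ge0$. We pass from $\Delta_{t-1}$ to $\Delta_t$ in two steps.

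First, adding $\Gamma_t'$ to the conditioning changes the total correlation by

$$I(V_A^{t-1};\Gamma_t'\mid\Gamma'^{\,t-1})-\sum_{k\in A}I(V_k^{t-1};\Gamma_t'\mid\Gamma'^{\,t-1}).$$

Second, append the link outputs one at a time. Appending $\widetilde Y_{k,t}$ adds $I(\widetilde Y_{k,t};V_{A\setminus k}\mid V_k,\Gamma'^{\,t})$, where the $V$'s denote the current knowledge. This is at most $I(E_{k,t};\widetilde Y_{k,t})$, because $\widetilde Y_{k,t}$ depends on those variables only through $E_{k,t}$.

Summing over $t$ and using (1), (18) and (19), we get

$$0\le\frac{\Delta_N}N\le\tfrac12\ln3-\tfrac13\sum_{k\in A}\rho_k^2+C(A).$$

The choice $A=\{k\in S:\rho_k^2>3C_k\}$ gives (17). ∎

**Remark 6.1.** For equal powers $P$ and equal rates with sum $R$, write $e^{2R}=1+KP\phi$. Equality in (3) for $S=[K]$ becomes $(1+KP\phi)^{K-1}=(1+P\phi(K-\phi))^K$. This is the equation for the perfect-feedback sum capacity in [6], [8], so the outer bound is exact in that case.

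## VII. Discussion and Extensions

We determined the capacity region of the Gaussian MAC with finite-capacity feedback links to within constants that do not depend on the number of users, the powers or the links. The characterization is approximate, and the exact region remains open. The general power factor of 144 is large. Its content is that it is universal, while the feedback gain itself is unbounded.

The receiver is allowed to code over the links. If it only forwards its observations, as in [10], [12], Lemma 6.2 still holds for independent links, but our scheme does not apply. A single feedback channel shared by all transmitters is also outside the model.

The schedule has delay exponential in the number of rounds. It would be useful to obtain the same rates with a shorter delay. Another open direction is a receiver with several antennas, where a layer reveals several linear combinations of the errors at once and Lemma 5.3 no longer suffices.

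## Appendix A: Proofs of Lemmas 5.2 and 5.3

### A. Proof of Lemma 5.2

For an order $\pi$, let $x_k^\pi=\int_{J_k}g$. Given weights $\lambda_k\ge0$, let $\pi$ list the items by decreasing weight. Every initial segment $S$ of this order satisfies

$$x(S)\ge\int_u^{u+\ell(S)}g=x^\pi(S).$$

Summation by parts gives $\lambda\cdot x\ge\lambda\cdot x^\pi$. Hence no hyperplane strictly separates $x$ from the sum of the convex hull of the $x^\pi$ and the nonnegative orthant. That set is closed and convex, so it contains $x$. ∎

### B. Proof of Lemma 5.3

Let $\lambda(A)$ be the eigenvalues of $A$ in decreasing order. We use the following consequence of the solution of Horn's problem by Klyachko and by Knutson and Tao.

**Theorem** ([17, Theorems 1 and 3]). *As $A$ and $A'$ range over real symmetric matrices of a fixed size, the triples $(\lambda(A),\lambda(A'),\lambda(A+A'))$ form a convex polyhedral cone.*

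Put

$$\alpha_k=\mathbb E\lambda(A_k^\pi),\qquad\mu_k=\mathbb E\lambda(A_1^\pi+\dots+A_k^\pi).$$

By convexity, $(\mu_{k-1},\alpha_k,\mu_k)$ lies in the cone for each $k\ge2$. Real symmetric matrices with the same spectrum are orthogonally conjugate. So every real symmetric matrix with spectrum $\mu_k$ is a sum of two with spectra $\mu_{k-1}$ and $\alpha_k$.

Start from $\Lambda$, which has spectrum $\mu_K$, and apply this for $k=K,\dots,2$. Since $\mu_1=\alpha_1$, we obtain $\Lambda=\sum_kA_k$ with $\lambda(A_k)=\alpha_k$. Each $\alpha_k$ is nonnegative and vanishes after its first $n_k$ entries. Finally, $\|A_k\|_F=\|\alpha_k\|\le\mathbb E\|A_k^\pi\|_F$ by the triangle inequality. ∎

## Appendix B: Proof of Lemma 6.1

Let $V=U+Z$, let $f=\Psi'$ be its density, and let $\varphi=\Phi'$. The map $\chi=\Phi^{-1}\circ\Psi$ is a smooth increasing bijection of $\mathbb R$, with $\chi'=f/(\varphi\circ\chi)>0$.

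The function $\varphi\circ\Phi^{-1}$ is concave, since its derivative is $-\Phi^{-1}$. Jensen's inequality gives

$$f(v)=\mathbb E\,\varphi\big(\Phi^{-1}(\Phi(v-U))\big)\le\varphi\big(\Phi^{-1}(\Psi(v))\big)=\varphi(\chi(v)).$$

Thus $\chi'\le1$, and $Q=-\ln\chi'(V)$ is nonnegative. As $\Gamma=\chi(V)$ is standard Gaussian,

$$\mathbb EQ=h(V)-h(\Gamma)=I(U;V).$$

We apply Gaussian integration by parts twice. Applied to $Z$, it gives

$$\mathbb E[Z\Gamma]=\mathbb E\chi'(V)=\mathbb Ee^{-Q}.$$

Applied to $\Gamma$, it gives

$$\mathbb E[V\Gamma]=\mathbb E(\chi^{-1})'(\Gamma)=\mathbb Ee^{Q}.$$

The first use is valid because $\chi'$ is bounded. The second follows from Tonelli's theorem, because $\chi^{-1}$ is increasing and $\mathbb E|V\Gamma|<\infty$. Subtracting, and using the convexity of $\sinh$ on $[0,\infty)$,

$$\mathbb E[U\Gamma]=2\,\mathbb E\sinh Q\ge2\sinh I(U;V).\qquad∎$$

## Appendix C: Gap Analysis

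Throughout, put $z_k=\sqrt{\beta_kP_k}$.

### A. The Outer Inclusion in Theorem 3.1

Fix $S$ and put $x=2R(S)$. We may assume $x>0$. By (15), (16) and the Cauchy–Schwarz inequality,

$$(2\sinh R(S))^2\le xP(S).$$

By (16) we also have $\rho_k^2\le\beta_k+(\rho_k^2-3C_k)^+$. Then (15) and (17) give

$$(2\sinh R(S))^2\le\Big(z(S)+\sqrt{\tfrac32(\ln3)P(S)}\Big)^2\le x_0\big(P(S)+z(S)^2\big),$$

where $x_0=1+\frac32\ln3$. Now $(2\sinh R(S))^2=(e^x-1)(1-e^{-x})$, and

$$\frac{\min\{x,x_0\}}{1-e^{-x}}\le\frac{x_0}{1-e^{-x_0}}<3.$$

Hence $e^x-1\le3(P(S)+z(S)^2)$, which is (2) for the powers $3\mathbf P$. ∎

### B. Building a Stack

Consider a nonempty collection of parts: the feedback parts of the users in $S$ and the open parts of the users in $T$. Its total rate is $\bar u=r(S)+o(T)>0$. Call a nonempty subset $Q$ of one type *ready* if

$$v(Q)\ge e^{\bar u}(1-e^{-r(Q)})\quad(Q\subseteq S),\qquad p(Q)\ge e^{2\bar u}(1-e^{-2o(Q)})\quad(Q\subseteq T).$$

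**Claim C.1.** *If every nonempty collection has a ready subset, then a feasible stack exists.*

*Proof.* Take an inclusion-minimal ready subset $Q$ and make it the top group. Suppose that it is a feedback group, with base $u=\bar u-r(Q)$. For nonempty $Q'\subseteq Q$, the set $Q\setminus Q'$ is empty or not ready. Therefore

$$v(Q')=v(Q)-v(Q\setminus Q')\ge(e^{\bar u}-e^u)-(e^{\bar u}-e^{u+r(Q')})=e^u(e^{r(Q')}-1).$$

This is (12). The open case is the same with all exponents doubled. Remove $Q$ and repeat. ∎

A collection with no ready subset satisfies

$$v(S)\le e^{\bar u}-1,\qquad p(T)\le e^{2\bar u}-1,\qquad v_k<e^{\bar u}r_k\ \ (k\in S), \tag{20}$$

and the first inequality is strict if $S\ne\emptyset$. For any collection, the set of users $A=S\cup T$ has

$$R(A)=\bar u+r(T\setminus S)+o(S\setminus T). \tag{21}$$

### C. The Inner Inclusion in Theorem 3.1

Let $\mathbf R\in\bar{\mathcal C}(\mathbf P)$. We show that $\mathbf R\in\mathcal C(48\mathbf P)$. Choose

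$$r_k=\beta_k/6,\qquad o_k=R_k-r_k,\qquad v_k=\sqrt{7/5}\,z_k,\qquad p_k=14P_k.$$

Then $r_k\le\min\{1/6,C_k/2\}$ and $o_k\ge2r_k$. So $\kappa_k\le2$ and $r_k\coth(r_k/2)\le2+r_k^2/6<2.005$. The power (13) is at most

$$\big(14+2\cdot\tfrac75\cdot6\cdot2.005\big)P_k\le48P_k.$$

It remains to find a feasible stack. Suppose that a collection $(S,T)$ has no ready subset. By (20) and $(e^{\bar u}-1)^2<e^{2\bar u}-1$,

$$1+4P(T)+z(S)^2<1+\big(\tfrac4{14}+\tfrac57\big)(e^{2\bar u}-1)=e^{2\bar u}.$$

By the Cauchy–Schwarz inequality, $z(T\setminus S)^2\le6P(T)\,r(T\setminus S)$. A second application gives

$$z(A)^2\le\big(z(S)^2+3P(T)\big)\big(1+2r(T\setminus S)\big).$$

Together these yield

$$1+P(T)+z(A)^2<e^{2\bar u}\big(1+2r(T\setminus S)\big).$$

For $k\in S$, the last inequality in (20) gives $P_k<\frac5{42}e^{2\bar u}r_k\le2e^{2\bar u}o_k$. Adding this over $S\setminus T$ and using (21),

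$$1+P(A)+z(A)^2<e^{2\bar u}\big(1+2r(T\setminus S)+2o(S\setminus T)\big)\le e^{2R(A)}.$$

This contradicts (2). Claim C.1 and Lemma 5.4 complete the proof. ∎

### D. Proof of Theorem 3.2

Inequality (3) follows from (15) and (16). For achievability, take $r_k=R_k$ and $v_k=\sqrt{P_k(1-e^{-2R_k})}$, with no open parts. Since $2\sinh x\ge e^x-1$ for $x\ge0$, (3) shows that a single feedback group is a feasible stack. The power (13) equals $P_k'$, because

$$(1-e^{-2R_k})\coth(R_k/2)=(1+e^{-R_k})^2.\qquad∎$$

### E. Proof of Theorem 3.3

Inequality (4) follows from (3) and $2\sinh x\ge e^x-1$. For achievability, choose

$$r_k=r_0,\qquad o_k=R_k-r_0,\qquad v_k=\sqrt{P_k},\qquad p_k=\frac{P_k}{(e^{r_0}-1)^2}.$$

Suppose that $(S,T)$ has no ready subset, and let $j=|T\setminus S|$. By (20), each $k\in T$ has $\sqrt{P_k}<(e^{r_0}-1)e^{\bar u}$. Hence

$$1+\sum_{k\in A}\sqrt{P_k}<e^{\bar u}\big(1+j(e^{r_0}-1)\big)\le e^{\bar u+jr_0}\le e^{R(A)}.$$

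The first inequality is strict because $S\ne\emptyset$ or $j\ge1$. This contradicts (4), so a feasible stack exists.

Put $x=e^{-r_0}$. Since $C_k\ge\frac32r_0$, the last statement of Lemma 5.4 gives $\kappa_k\le1/(1-x)$. The power factor is therefore at most

$$\frac{x^2}{(1-x)^2}+\frac{1+x}{(1-x)^2}=1+\frac{3x}{(1-x)^2}.\qquad∎$$

## Appendix D: Proof of Corollary 3.1

Let $c=144$ and $\mathbf R\in\bar{\mathcal C}(3\mathbf P)$. Part C of Appendix C gives a feasible stack for $\mathbf R$ whose powers (13) are at most $c\mathbf P$. Represent its parts by random intervals, as in Lemma 5.2. Map all intervals through the increasing function

$$\tau(u)=\max\{u/c,\;u-\ln c\}.$$

Almost everywhere on $[0,\infty)$,

$$\frac1c\le\tau'\le1,\qquad e^{\tau}\tau'\le\frac{e^u}c,\qquad e^{2\tau}\tau'\le\frac{e^{2u}}c.$$

Give a part with interval $J$ the new rate $\mathbb E|\tau(J)|$. Give it the new budget $\mathbb E\int_{\tau(J)}g$, where $g(u)=2e^{2u}$ for an open part and $g(u)=e^u$ for a feedback part. Then

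$$o_k'\le o_k,\qquad r_k/c\le r_k'\le r_k,\qquad p_k'\le p_k/c,\qquad v_k'\le v_k/c.$$

A group with base $u$ now has base $\tau(u)$. For each order, its new intervals are disjoint and lie above $\tau(u)$. Since $g$ is increasing, their lengths and integrals satisfy (12). The right sides of (12) are convex in the rates, so (12) survives averaging over the orders. The new stack is thus feasible.

Concavity of $\tanh$ gives $\coth(r_k'/2)\le c\coth(r_k/2)$, and $\kappa_k$ does not increase. So each power (13) falls by a factor of at least $c$, and $\mathbf R'\in\mathcal C(\mathbf P)$. The new total rate is $\tau(\sum_kR_k)\ge\sum_kR_k-\ln144$. ∎
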